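\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cH}{\mathcal H^{(N)}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\allowdisplaybreaks

\begin{document}

\title{The exact rate of the mean-field limit\\ for the Nelson model without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive the Schr\"odinger-Klein-Gordon equations from the Nelson model with error bounds that are uniform in the ultraviolet cutoff. They apply to the renormalized model, massive or massless. The effective initial data need only be square integrable, and no condition is imposed on the energy of the many-body state. For product states of the renormalized model we determine the rate of convergence in trace norm for every initial datum. It is $N^{-1}$ if and only if the condensate wave function has one logarithmic derivative in $L^2$. We also obtain the rate $N^{-1}$ in the Sobolev trace norms of all orders less than one, and show that order one is impossible.
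\end{abstract}

\noindent\textbf{MSC class:} 35Q40, 81T16, 81V73, 82C10

\section{Introduction}

A large number of bosons that occupy the same state and couple weakly to a quantized field should see, and produce, a classical field. For the Nelson model the resulting effective description is the Schr\"odinger-Klein-Gordon system. Leopold and Pickl \cite{LP} justified it by counting the particles outside the condensate together with the field bosons outside a coherent state. For $N$ particles, a product initial state and an ultraviolet cutoff $\Lambda$, they approximate the reduced density matrices up to an error $N^{-1/2}e^{C\Lambda^2t}$.

Both the Hamiltonian and the effective equations have a limit as $\Lambda\to\infty$, but this bound does not. The best rate known for the renormalized model is $N^{-1/4}$, due to Falconi, Lampart, Leopold and Mitrouskas \cite{FLLM}. It requires a massive field, smooth data and a many-body state whose energy is close to the mean-field energy. Product states are not covered by that estimate, since their energy is infinite.

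In this work we remove the cutoff without any of these assumptions and find the exact rate. The only obstruction to the rate $N^{-1}$ is the finite part of the self-energy. It changes the kinetic energy of a particle from $\xi^2$ to $\xi^2+(8\pi^2N)^{-1}\log(1+\xi^2)$. If this correction is included in the effective equations, the error is of order $N^{-1}$ for all square integrable data.

The proof uses neither conservation of energy nor a dressing transformation. It rests on the fact that the first two iterated time integrals of the interaction, once the self-energy is subtracted, obey bounds that are independent of $\Lambda$.

\section{Setting of the problem}

Let $\cH=L^2(\R^{3N})\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, annihilation operators $a(k)$, number operator $\cN$ and Weyl operators $W(g)=\exp(a^*(g)-a(g))$. For $m_b\ge0$ and $0<\Lambda\le\infty$ put
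\[
\omega(k)=(k^2+m_b^2)^{1/2},\qquad \eta(k)=(2\pi)^{-3/2}(2\omega(k))^{-1/2}\,1_{|k|\le\Lambda}.
\]
For finite $\Lambda$ the Nelson Hamiltonian is
\begin{equation}
H_N=\sum_{j=1}^N\Big(-\Delta_j+N^{-1/2}\int dk\,\eta(k)\big(e^{ikx_j}a(k)+e^{-ikx_j}a^*(k)\big)\Big)+H_f+c_\Lambda ,
\end{equation}
where $H_f=\int dk\,\omega(k)a^*(k)a(k)$ and $c_\Lambda=(8\pi^2)^{-1}\log(1+\Lambda^2)$. The constant $c_\Lambda$ differs from the usual counterterm $\int dk\,\eta^2/(k^2+\omega)$ by a quantity that converges as $\Lambda\to\infty$. We use Nelson's theorem \cite{Nelson} in the form \cite[Theorem 2.4]{MM}: for all $N$ and $m_b\ge0$, these operators converge in the norm resolvent sense to a self-adjoint operator as the cutoff is removed. This limit is $H_N$ for $\Lambda=\infty$. We write $\Psi_{N,t}=e^{-itH_N}\Psi_{N,0}$. The basic example of an initial state is
\begin{equation}\label{product}
\Psi_{N,0}=\vp_0^{\otimes N}\otimes W(\sqrt N\alpha_0)\Omega .
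\end{equation}

With $\xi=-i\nabla$ and a parameter $\nu\in[0,1]$, we consider the effective equations
\begin{equation}\label{SKG}
\begin{cases}
i\partial_t\vp_t=\big(E(\xi)+\Phi[\alpha_t]\big)\vp_t,\qquad \Phi[\alpha](x)=2\operatorname{Re}\int dk\,\eta(k)e^{ikx}\alpha(k),\\[1mm]
i\partial_t\alpha_t(k)=\omega(k)\alpha_t(k)+\eta(k)\int dx\,e^{-ikx}|\vp_t(x)|^2,
\end{cases}
\end{equation}
where
\begin{equation}
E(\xi)=\xi^2+\nu\sigma_\Lambda(\xi),\qquad
\sigma_\Lambda(\xi)=\frac1{8\pi^2}\log\frac{(1+\xi^2)(1+\Lambda^2)}{1+\xi^2+\Lambda^2},\qquad
\sigma_\infty(\xi)=\frac{\log(1+\xi^2)}{8\pi^2}.
\end{equation}
For $\nu=0$ this is the Schr\"odinger-Klein-Gordon system. For $\nu=1/N$ we call it the \emph{corrected system}. Both have global solutions in $L^2\oplus L^2$, and $1+\|\alpha_t\|\le Ce^{Ct}(1+\|\alpha_0\|)$, see Lemma~\ref{classical}.

\section{Main result}

Throughout, $\vp_0,\alpha_0\in L^2(\R^3)$ with $\|\vp_0\|=1$, and $\Psi_{N,0}\in\mathcal D(\cN^{1/2})$ is normalized and symmetric in the particle variables. Let $\gamma^{(1,0)}_{N,t}$ be the reduced density matrix of one particle in $\Psi_{N,t}$, with trace one, and let $\gamma^{(0,1)}_{N,t}(k,k')=N^{-1}\langle\Psi_{N,t},a^*(k')a(k)\Psi_{N,t}\rangle$. With $q^{\vp}=1-\proj\vp$, the counting functional of \cite{LP} is $\beta=\beta^a+\beta^b$, where
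\[
\beta^a(t)=\|q_1^{\vp_t}\Psi_{N,t}\|^2,\qquad \beta^b(t)=\int dk\,\|(N^{-1/2}a(k)-\alpha_t(k))\Psi_{N,t}\|^2 .
\]
It controls trace norms only through its square root. To avoid this loss we also use
\begin{equation}
D(t)=\Tr\big|\gamma^{(1,0)}_{N,t}-\proj{\vp_t}\big|+\big\|N^{-1/2}\langle\Psi_{N,t},a(\cdot)\Psi_{N,t}\rangle-\alpha_t\big\|+\beta^b(t).
\end{equation}
Expanding $N^{-1/2}a$ around $\alpha_t$ gives
\begin{equation}\label{field}
\Tr\big|\gamma^{(0,1)}_{N,t}-\proj{\alpha_t}\big|\le(1+2\|\alpha_t\|)D(t).
\end{equation}
Finally, we set
\begin{equation}
\begin{aligned}
r_N(\vp)&=N^{-1}+\big\|\min\{1,N^{-1}\log(1-\Delta)\}\vp\big\|,\\
R(t)&=1+\|\alpha_0\|+\int_0^t(1+\|\alpha_s\|^2)\,ds .
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
Let $m_b\ge0$, $N\ge1$, $0<\Lambda\le\infty$, and let $(\vp_t,\alpha_t)$ solve the Schr\"odinger-Klein-Gordon system.
\begin{enumerate}
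\item[(i)] There is a constant $C$, depending only on $m_b$, such that for all $t\ge0$
\begin{equation}
\beta(t)\le e^{CR(t)}\big(\beta(0)+N^{-1}+r_N(\vp_0)^2\big),\qquad
D(t)\le e^{CR(t)}\big(D(0)+r_N(\vp_0)\big).
\end{equation}
In particular, for the product state \eqref{product},
\begin{equation}
\Tr\big|\gamma^{(1,0)}_{N,t}-\proj{\vp_t}\big|+\Tr\big|\gamma^{(0,1)}_{N,t}-\proj{\alpha_t}\big|\le e^{CR(t)}r_N(\vp_0).
\end{equation}
\end{enumerate}
In the remaining statements the initial state is \eqref{product}.
\begin{enumerate}
\item[(ii)] Let $\Lambda=\infty$. For every $(\vp_0,\alpha_0)$ and $T>0$ there is $c>0$ such that, for all large $N$,
\begin{equation}
\sup_{0\le t\le T}\Tr\big|\gamma^{(1,0)}_{N,t}-\proj{\vp_t}\big|\ge c\,r_N(\vp_0).
\end{equation}
\item[(iii)] Let $0<\varrho<1$ and $\vp_0\in H^{\varrho'}(\R^3)$ for some $\varrho'>\varrho$. For every $T>0$ there is $C_T$, independent of $N$ and $\Lambda$, such that
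\begin{equation}\label{sobolev}
\sup_{0\le t\le T}\Tr\big|(1-\Delta)^{\varrho/2}\big(\gamma^{(1,0)}_{N,t}-\proj{\vp_t}\big)(1-\Delta)^{\varrho/2}\big|\le C_TN^{-1}.
\end{equation}
\item[(iv)] Let $\Lambda=\infty$ and $\vp_0\in H^1(\R^3)$. For every $N$ one has $\Tr(-\Delta\,\gamma^{(1,0)}_{N,t})\to\infty$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

The upper bounds are deduced from the following statement about the corrected system. Let
\[
\cM_t=1+\sum_{j=1}^Nq_j^{\vp_t}+W(\sqrt N\alpha_t)\cN W^*(\sqrt N\alpha_t).
\]
Its expectation in $\Psi_{N,t}$ is $1+N\beta(t)$.

\begin{theorem}\label{corrected}
Let $m_b\ge0$, $N\ge1$, $0<\Lambda\le\infty$. Let $(\vp_t,\alpha_t)$ solve the corrected system, and define $D$, $R$ and $\cM_t$ with this solution. For every $n\in\mathbb N$ and $t\ge0$,
\begin{equation}
\langle\Psi_{N,t},\cM_t^n\Psi_{N,t}\rangle\le e^{C_nR(t)}\langle\Psi_{N,0},\cM_0^n\Psi_{N,0}\rangle,\qquad
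D(t)\le e^{CR(t)}\big(D(0)+N^{-1}\big).
\end{equation}
Here $C$ depends only on $m_b$, and $C_n$ only on $m_b$ and $n$. For the product state, \eqref{sobolev} holds whenever $\vp_0\in H^\varrho(\R^3)$ and $0<\varrho<1$.
\end{theorem}

\begin{remark}
For every $\vp_0\in L^2$ the sequence $r_N(\vp_0)$ tends to zero, but it may do so arbitrarily slowly. It is of order $N^{-1}$ exactly when $\log(1-\Delta)\vp_0\in L^2$. By (iv), the estimate of \cite{LP} with $\varrho=1$ has no analogue without cutoff. For general $L^2$ data our bounds grow at most doubly exponentially in time. They grow exponentially if $\|\alpha_t\|$ stays bounded, as it does for $m_b>0$ and data of finite energy. We make no claim of optimality for the dependence on time.
\end{remark}

\section{Comparison with the literature}

The functional $\beta$ was introduced in \cite{LP}, building on \cite{Pickl} and \cite{RS}. For a fixed cutoff, Falconi \cite{Falconi} proved the rate $N^{-1}$ for special initial states, and Falconi, Leopold, Mitrouskas and Petrat \cite{FLMP} obtained expansions to all orders. The constants in these works depend on the cutoff.

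For the renormalized massive model, Ammari and Falconi \cite{AF} established the limit in terms of Wigner measures, without a rate. The closest result to ours is \cite[Theorem 1.1]{FLLM}. For $m_b>0$, $\vp_0\in H^3$ and $\omega^{5/2}\alpha_0\in L^2$, it bounds $\beta(t)$ in terms of $(\beta(0)+N^{-1})^{1/2}$ and the deviation of the energy per particle from the mean-field energy. For dressed product states this gives $\beta(t)=O(N^{-1/2})$, and hence the rate $N^{-1/4}$ in trace norm. For the same states Theorem~\ref{main} gives $\beta(t)=O(N^{-1})$. The paper \cite{FLLM} also approximates the wave function in norm by a renormalized Bogoliubov evolution, which implies convergence without a rate for product states with such data. We do not consider norm approximations. For the less singular Fr\"ohlich model, the rate $N^{-1/4}$ was proved in \cite{LMS}. A self-energy correction to an effective dispersion relation appears, in another scaling limit, in \cite{CM}.

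Several of our tools come from elsewhere. Lemmas~\ref{sewing} and \ref{rough} are weighted operator versions of standard arguments from the theory of rough paths \cite{Lyons,Gub,FdlP,Davie}. Gubinelli \cite{GubKdV} applied that theory to a dispersive equation in the interaction picture. The matrices with off-diagonal decay that we use are of the type studied by Jaffard \cite{Jaffard}. Estimating the influence of a single particle is in the spirit of \cite{ES}. The existence proof for \eqref{SKG} follows \cite{CHT}.

\section{Notations}

We write $\fh$ and $\fk$ for the copies of $L^2(\R^3)$ that describe one particle and one field boson, and we put $\eps=N^{-1/2}$. We fix $\varrho\in(0,1)$, taking $\varrho=1/2$ if no Sobolev norm is under discussion, and set
\[
f=(1+\xi^2)^{\varrho/2},\qquad \mu=\frac{3+\varrho}8 .
\]
Then
\begin{equation}\label{exponents}
\tfrac13<\mu<\tfrac12,\qquad \mu>\tfrac\varrho2,\qquad 2\mu+\tfrac{1-\varrho}2>1 .
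\end{equation}
Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $m_b$, $\varrho$ and the integer $\kappa$ of Section~\ref{prelim}. They never depend on $N$, $\Lambda$ or $\nu$.

For times $0\le s\le t\le T\le1$ we always write $h=t-s$ and $m=(s+t)/2$. For operator valued functions we put
\[
Y_{st}=\int_s^tY(\tau)\,d\tau,\qquad (YY')_{st}=\int_s^td\tau\int_s^\tau d\tau'\,Y(\tau)Y'(\tau'),\qquad \delta I=I_{st}-I_{sm}-I_{mt}.
\]
Thus $\delta(YY')=Y_{mt}Y'_{sm}$. For an absolutely continuous path $\zeta:[0,T]\to\fk$ let $\|\zeta\|_\BV=\|\zeta_0\|+\int_0^T\|\dot\zeta_t\|\,dt$. Finally, $\tilde\alpha_t=e^{it\omega}\alpha_t$.

\section{The strategy}

The time derivative of $\beta$ cannot be estimated by $\beta$ uniformly in $\Lambda$. We work with increments instead, and proceed as follows.
\begin{enumerate}
\item The operator by which a free particle emits a boson has norm of order $\Lambda$. Its integral over a time $h$ has norm $O(h^{1/2})$, and its renormalized double integrals are almost $O(h)$. As in the theory of rough paths, these two orders suffice to control a propagator.
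\item We transfer these bounds to a particle that moves in the classical field.
\item We couple the particles to the fluctuations of the quantized field one at a time. Each of them influences the rescaled field with weight $1/N$, and the constants do not grow in this induction. This gives the bounds on $\cM_t$.
\item Expectation values of the fluctuations obey linear estimates up to errors that are quadratic in the fluctuations. This gives the rate $N^{-1}$.
\end{enumerate}
All many-body calculations are done for finite $\Lambda$. The cutoff is removed in Section~\ref{final}.

\section{The effective equations}

On $[0,T]$ let $\|\psi\|_X=\|\psi\|_{L^\infty L^2}+\|\psi\|_{L^4L^3}+\|\psi\|_{L^{8/3}L^4}$. For $|t|\le1$ the symbols $e^{-it\nu\sigma_\Lambda}$ satisfy Mikhlin's condition uniformly. Hence $e^{-itE}$ has the same decay from $L^{r'}$ to $L^r$, $2\le r<\infty$, as $e^{it\Delta}$. The usual proof of the non-endpoint Strichartz estimates \cite[Section 2.3]{Tao} gives
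\begin{equation}\label{strichartz}
\|\psi\|_X\lesssim\|\psi_0\|+\|(i\partial_t-E)\psi\|_{L^1L^2+L^{4/3}L^{3/2}} .
\end{equation}
The embedding $\dot H^{1/2}\subset L^3$ and its dual yield
\begin{equation}\label{embedding}
\|\Phi[\alpha]\|_3\lesssim\|\alpha\|,\qquad \Big\|\eta\int dx\,e^{-ikx}g(x)\Big\|_\fk\lesssim\|g\|_{3/2}.
\end{equation}

\begin{lemma}\label{classical}
There is $c_0\in(0,1)$ such that the following holds for $A\ge1+\|\alpha_0\|$ and $T\le c_0A^{-2}$.

(a) The system \eqref{SKG} has a unique mild solution in $C([0,T],L^2\oplus L^2)$ with $\|\vp\|_X<\infty$. The propagator $u_t$ of $E+\Phi[\alpha_t]$ is unitary, and
\begin{equation}\label{local}
\|u\psi\|_X\lesssim\|\psi\|,\qquad \int_0^T\|\partial_t\tilde\alpha_t\|\,dt\lesssim T^{1/2}.
\end{equation}
In the norms $X$ and $\BV$, the pair $(\vp,\tilde\alpha)$ is Lipschitz continuous in the data and converges as $\Lambda\to\infty$ to the solution with $\Lambda=\infty$. The solution extends to all times, and $1+\|\alpha_t\|\le Ce^{Ct}(1+\|\alpha_0\|)$.

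(b) Indicate the value of $\nu$ by a superscript, with the same initial data for all $\nu$. Put $K_\nu=\|\min\{1,T\nu\sigma_\infty\}\vp_0\|+T\nu A$. Then, for $t\le T$,
\begin{equation}\label{compare}
\|\vp^\nu-\vp^0\|_X+\|\tilde\alpha^\nu-\tilde\alpha^0\|_\BV\lesssim K_\nu,\qquad r_N(\vp^0_t)\lesssim r_N(\vp_0)+A/N .
\end{equation}
If $\Lambda=\infty$, then also
\begin{equation}\label{leading}
\|\vp_t^\nu-u_t^0e^{-it\nu\sigma_\infty}\vp_0\|\lesssim TK_\nu+\nu .
\end{equation}
\end{lemma}

\begin{proof}
(a) By \eqref{embedding} and H\"older's inequality,
\begin{equation}\label{bilinear}
\begin{aligned}
\|\Phi[\alpha]\psi\|_{L^{4/3}L^{3/2}}&\lesssim T^{1/2}\|\alpha\|_{L^\infty\fk}\|\psi\|_X,\\
\Big\|\eta\int dx\,e^{-ikx}\bar\chi\psi\Big\|_{L^1\fk}&\lesssim T^{1/2}\|\chi\|_{L^4L^3}\|\psi\|_{L^4L^3}.
\end{aligned}
\end{equation}
We use the second equation of \eqref{SKG} to express $\alpha$ through $\vp$. For small $c_0$, Duhamel's formula for $\vp$ is then a contraction on a ball of fixed radius in $X$. This gives existence, uniqueness, \eqref{local} and the Lipschitz bound. The contraction is uniform in $\Lambda$ and, by \eqref{strichartz} and density, converges pointwise as $\Lambda\to\infty$. So the fixed points converge. Unitarity follows by approximating the potential in $L^2L^3$ by bounded real potentials. In a step with $A=1+\|\alpha_0\|$ and $T=c_0A^{-2}$, the quantity $1+\|\alpha_t\|$ grows by at most $CT^{1/2}=C'TA$. Iteration proves the global statement.

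(b) Let $\tau_y$ be the translation by $y$. We have $\|\tau_y\Phi[\alpha]-\Phi[\alpha]\|_2\lesssim|y|^{1/2}\|\alpha\|$. Differentiating $\langle u^0_t\chi,\tau_yu^0_t\psi\rangle$ and using the $L^{8/3}L^4$ bound in \eqref{local}, we get $\|[\tau_y,u^0_t]\|\lesssim A|y|^{1/2}$. Hence $\|[e^{-r\xi^2},u^0_t]\|\lesssim Ar^{1/4}$. The formula $\log(1+\xi^2)=\int_0^\infty(1-e^{-r\xi^2})e^{-r}dr/r$ now gives
\begin{equation}\label{logcomm}
\|[\sigma_\infty,u_t^0]\|\lesssim A .
\end{equation}
Splitting $\vp_0$ in Fourier space at $\sigma_\infty=N$ proves the bound on $r_N(\vp_t^0)$.

Let $\bar u_t$ be the propagator of $\xi^2+\nu\sigma_\Lambda+\Phi[\alpha^0_t]$. Since $0\le\sigma_\Lambda\le\sigma_\infty$, the estimates \eqref{strichartz}, \eqref{bilinear} and \eqref{logcomm} give
\[
\|(\bar u-u^0)\psi\|_X\lesssim\min\big\{\|\psi\|,\ T\nu(\|\sigma_\infty\psi\|+A\|\psi\|)\big\}.
\]
Splitting $\vp_0$ at $T\nu\sigma_\infty=1$, we find $\|\bar u\vp_0-\vp^0\|_X\lesssim K_\nu$. Moreover,
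\[
\|\vp^\nu-\bar u\vp_0\|_X\lesssim T^{1/2}\|\tilde\alpha^\nu-\tilde\alpha^0\|_\BV\lesssim T\|\vp^\nu-\vp^0\|_X .
\]
This proves \eqref{compare}, and also $\|\vp^\nu-\bar u\vp_0\|_X\lesssim TK_\nu$. If $\Lambda=\infty$, the derivative of $\bar u_t^*u_t^0e^{-it\nu\sigma_\infty}$ has norm $\lesssim\nu A$ by \eqref{logcomm}. This gives \eqref{leading}.
\end{proof}

\section{Estimates on time integrals}

From now on $\Lambda<\infty$, until Section~\ref{final}.

\subsection{Preliminary estimates}\label{prelim}

Suppose that a Hilbert space carries orthogonal projections $P_0,P_1,\dots$ that sum to one. Fix an integer $\kappa\ge3$ and put $\theta(d)=2^{-\kappa|d|}(1+|d|)^{-2}$. A \emph{weight} is a positive sequence $y$ with $y_n\le y_{n+1}\le8y_n$. We write $Q=O(y)$, with constant $C$, if
\begin{equation}
\|P_nQP_{n'}\|\le C\,y_{\max\{n,n'\}}\,\theta(n-n')\qquad\text{for all }n,n'.
\end{equation}
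This property is preserved by adjoints and by tensoring with an identity operator. If $y$, $y'$ and $yy'$ are weights, then
\begin{equation}\label{algebra}
O(y)\,O(y')=O(yy').
\end{equation}
Indeed, an intermediate index that exceeds $\max\{n,n'\}$ by $d$ increases the weight by at most $8^d$ and produces an extra factor $2^{-2\kappa d}$. The convolution of $(1+|d|)^{-2}$ with itself is bounded by a multiple of $(1+|d|)^{-2}$.

We use this notation in two situations.
\begin{enumerate}
\item[(I)] $P_0=1$, so that $O(\cdot)$ is a bound in operator norm. Here we put $b=1$ and $w=Ah^{1/2}$, with $A\ge1$.
\item[(II)] On $\cH$ we put $\cM=1+\cN+\sum_jq_j^{\vp_0}$ and
\[
P_n=1(4^n\le\cM<4^{n+1}),\qquad b_n=\eps2^n,\qquad w=h^{1/2}b+\eps h^\mu\le2h^\mu b .
\]
With $\hat b=(\cM/N)^{1/2}$, Schur's test shows that
\begin{equation}\label{schur}
Q=O(b^r)\quad\Longrightarrow\quad\|\hat b^{\,r'}Q\,\hat b^{-r-r'}\|\lesssim1\qquad\text{if }|r'|,|r+r'|\le\kappa .
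\end{equation}
\end{enumerate}
In both cases, halving $h$ multiplies $w$ by at most $2^{-\mu}$. All integrands below are, together with their adjoints, strongly continuous on each block. They are also $O(b)$ if the constant is allowed to depend on $N$ and $\Lambda$. We use this only qualitatively. In particular, it shows that the blocks of each remainder $I_{st}$ considered below have norm at most a constant times $h^2$. This is the first hypothesis of the next lemma.

\begin{lemma}\label{sewing}
Suppose that $\|P_nI_{st}P_{n'}\|=o(h)$ for each $n,n'$, uniformly in $s$. Suppose also that $\delta I=O(y(h))$, where $y(h/2)\le2^{-\vartheta}y(h)$ for some $\vartheta>1$. Then $I_{st}=O(y(h))$.
\end{lemma}

\begin{proof}
Bisect $[s,t]$ repeatedly. The defects of generation $l$ add up to $O(2^{l(1-\vartheta)}y(h))$, which is summable. The sum of $I$ over the intervals of generation $l$ tends to zero in each block.
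\end{proof}

\begin{lemma}\label{rough}
Let $V_t=O(1)$ be unitary and solve $i\dot V=(Z+Z')V$, with $Z$ and $Z'$ symmetric. Assume that $Z_{st}=O(w)$ and $\mathbb Z_{st}:=(ZZ)_{st}+iZ'_{st}=O(w^2)$.

(a) We have $V_t-V_s=O(w)$ and $V_t-V_s=-iZ_{st}V_s+O(w^2)$.

(b) Let $Y_{st}=O(y)$ and $(YZ)_{st}+(ZY)_{st}=O(yw)$, where $y$ is a multiple of $h^r$ or $h^rb$ with $r\ge(1-\varrho)/2$. Then $J_{st}:=\int_s^t[Z_{s\tau},Y(\tau)]\,d\tau=O(yw)$, and
\[
\int_s^tV_\tau^*Y(\tau)V_\tau\,d\tau=V_s^*(Y_{st}+iJ_{st})V_s+O(yw^2).
\]
The constants depend only on those in the assumptions.
\end{lemma}

\begin{proof}
(a) Let $K$ be the best constant in $\mathcal R_{st}:=V_t-V_s+iZ_{st}V_s=O(w^2)$. It is finite, because $\mathcal R_{st}=O(hb)$ with a constant depending on $N$ and $\Lambda$. Treating the blocks with $w\le1$ and $w>1$ separately gives $V_t-V_s=O((1+K)w)$. For $I_{st}=\mathcal R_{st}+\mathbb Z_{st}V_s$ we have
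\[
\delta I=-iZ_{mt}\mathcal R_{sm}-\mathbb Z_{mt}(V_m-V_s)=O((1+K)w^3).
\]
Since $3\mu>1$, Lemma~\ref{sewing} gives $\mathcal R_{st}=O(w^2+(1+K)w^3)$. Let $0<c<1$. We use this bound on the blocks with $w\le c$, and $\mathcal R_{st}=O(1+w)$ on the others. The result is $K\lesssim c^{-2}+cK$. A small choice of $c$ gives $K\lesssim1$.

(b) We have $J_{st}=Z_{st}Y_{st}-(ZY)_{st}-(YZ)_{st}=O(yw)$ and $\delta J=[Z_{sm},Y_{mt}]$. The remainder $I$ in the asserted expansion therefore satisfies
\[
\delta I=V_m^*Y_{mt}V_m-V_s^*\big(Y_{mt}+i[Z_{sm},Y_{mt}]\big)V_s+i\big(V_m^*J_{mt}V_m-V_s^*J_{mt}V_s\big).
\]
This is $O(yw^2)$ by (a), and Lemma~\ref{sewing} applies by \eqref{exponents}.
\end{proof}

We also record an identity. Let $\Theta_t$ be conjugation by a time-dependent unitary, and let $Y^\Theta(t)=\Theta_t(Y(t))$. Then $I_{st}=(Y^\Theta Y'^\Theta)_{st}-\Theta_s(YY')_{st}$ satisfies
\begin{equation}\label{pairs}
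\delta I=Y^\Theta_{mt}Y'^\Theta_{sm}-\Theta_s(Y_{mt}Y'_{sm})+(\Theta_m-\Theta_s)(YY')_{mt}.
\end{equation}
The identity extends to sums of double integrals. It remains true if a single integral $iZ'_{st}$ is added to $(YY')_{st}$, and $iZ'^\Theta_{st}$ to its conjugated version.

\subsection{Emission and absorption by free particles}

The emission of a boson with momentum $k$ by a particle with momentum $\xi$ changes the energy by $\lambda=E(\xi-k)+\omega(k)-E(\xi)$. Put
\[
\Sigma(\xi)=c_\Lambda-\sigma_\Lambda(\xi)=\frac1{8\pi^2}\log\Big(1+\frac{\Lambda^2}{1+\xi^2}\Big).
\]
Call a function of $k$ \emph{admissible} if, up to sign, it is $c|k-k_0|^2$ plus a $2$-Lipschitz function, where $c\in\{1,2\}$. The functions $E(\xi-k)\pm\omega(k)$ and $E(\xi_1+k)+E(\xi_2-k)$ are admissible, also after adding a constant or replacing $k$ by $-k$.

\begin{lemma}\label{density}
(a) If $\mathcal E$ is admissible and $J$ is an interval with $|J|\ge1$, then $\int_{\mathcal E(k)\in J}\eta^2\,dk\lesssim|J|$.

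(b) The quantity $d=\big||\xi-k|-|\xi|\big|$ satisfies $d\lesssim(1+|\lambda|)^{1/2}$.

(c) Uniformly in $\xi$, we have $\int dk\,\eta^2\operatorname{Re}(\lambda+i)^{-1}=\Sigma(\xi)+O(1)$.
\end{lemma}

\begin{proof}
(a) We use $\eta^2\lesssim|k|^{-1}$ and polar coordinates $k=k_0+r\hat n$. The ball $r\le2$ contributes $O(1)$. For $r\ge2$ the function $\mathcal E$ is monotone in $r$ with $|\partial_r\mathcal E|\ge r$, so $\int_{\mathcal E\in J}r\,dr\le|J|$ on each ray. Moreover $|k|\ge r\sin\angle(\hat n,k_0)$, and the reciprocal of this sine is integrable on the sphere. If $k_0=0$, any axis may be used.

(b) For $d\ge2$ we have $|\lambda|+m_b\ge(d-2)(|\xi-k|+|\xi|)\ge(d-2)d$.

(c) Let $\lambda_0=k^2-2\xi k+\omega(k)$. By (b), $|\lambda-\lambda_0|\lesssim\log(1+d)\lesssim(1+|\lambda|)^{1/4}$. Replacing $\lambda$ by $\lambda_0$ thus costs at most $C\int\eta^2(1+|\lambda|)^{-3/4}(1+|\lambda_0|)^{-1}dk$. This is $O(1)$ by (a) and Schwarz's inequality.

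Now let $r=|k|$ and $r_0=4(1+|\xi|+m_b)$. For $r_0\le r\le\Lambda$ the radial integrand is $(4\pi^2r)^{-1}(1+O(r_0/r))$, so the region $r\ge r_0$ contributes $\Sigma(\xi)+O(1)$. The region $r\le1+2m_b$ contributes $O(1)$, and so does all of $r\le r_0$ if $|\xi|\le1$. For $|\xi|>1$ we use that the angular integral of $\operatorname{Re}(\lambda_0+i)^{-1}$ is
\[
\frac{\pi}{|\xi|r}\log\Big|\frac{r^2+\omega+2|\xi|r+i}{r^2+\omega-2|\xi|r+i}\Big|\ge0 .
\]
The remaining region therefore contributes at most
\[
\frac C{|\xi|}\int_{1+2m_b}^{r_0}\log\Big(1+\frac{4|\xi|}{\big|r+\omega/r-2|\xi|\big|}\Big)dr\lesssim1,
\]
because $r+\omega/r$ has derivative at least $1/2$ there.
\end{proof}

Define the emission operator $B(t):\fh\to\fk\otimes\fh$ by
\[
(B(t)\psi)(k)=\eta(k)e^{it\omega(k)}e^{itE}e^{-ikx}e^{-itE}\psi .
\]
To list all products that will occur, consider two particles and two \emph{slots}, each of which is empty or holds one boson. The Hilbert space is $\fh^{\otimes2}\otimes(\mathbb C\oplus\fk)^{\otimes2}$. A \emph{vertex} is the emission $B$ by one of the particles into one of the slots (zero if that slot is occupied), or the adjoint of such an operator, called an absorption. Its \emph{size} is $y=h^{1/2}$.

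For the Sobolev estimates we also need \emph{marked} vertices $Y^\flat=[f,Y]$, where $f$ acts on the particle of $Y$. Their size is $y=h^{(1-\varrho)/2}$. An emission followed by an absorption with the same particle and the same slot is called a \emph{loop}.

\begin{lemma}\label{free}
Let $Y,Y'$ be vertices of sizes $y,y'$, at most one of them marked, such that $YY'$ is not a loop. Then
\begin{equation}\label{V1}
\|Y_{st}\|\lesssim y,\qquad\|(YY')_{st}\|\lesssim yy'.
\end{equation}
The loops satisfy, as operators on $\fh$,
\begin{equation}\label{V2}
\|(B^*B)_{st}+i\Sigma_{st}\|\lesssim h^{2\mu},\qquad\|(B^{*\flat}B)_{st}+(B^*B^\flat)_{st}\|\lesssim h^{1-\varrho/2}.
\end{equation}
\end{lemma}

\begin{proof}
In momentum space an unmarked vertex is a nonnegative kernel times a phase $e^{\pm it\lambda}$. By Lemma~\ref{density}(b), a mark multiplies it by a factor of modulus $\lesssim(1+|\lambda|)^{\varrho/2}$. It thus suffices to bound the absolute values of the time integrals. Let $g(\lambda)=(1+h|\lambda|)^{-1+\varrho/2}$. Since $\varrho<1$, Lemma~\ref{density}(a) gives
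\begin{equation}\label{gbound}
\int dk\,\eta^2g(\mathcal E(k))^2\lesssim h^{-1}\qquad\text{for admissible }\mathcal E .
\end{equation}
Let $Y_g$ be the nonnegative kernel underlying $Y$, multiplied by $g(\lambda)$. Then $\|Y_g\|\lesssim h^{-1/2}$ by \eqref{gbound}, and the kernel of $Y_{st}$ is dominated by $Cyh^{1/2}Y_g$. This proves the first bound in \eqref{V1}.

For the second, let $E_0,E_1,E_2$ be the initial, intermediate and final free energies. Let $d_+$ and $d_-$ be the largest and the smallest distance between them. Up to a phase, the time integral is the second divided difference of $x\mapsto e^{-ihx}$ at these three points. Its modulus is therefore $\lesssim h^2(1+hd_+)^{-1}(1+hd_-)^{-1}$. Including a possible mark, we obtain the bound $Cyy'h\,g(d_+)g(d_-)$. With $g_{ab}=g(E_a-E_b)$ we have
\[
g(d_+)g(d_-)\le g_{10}(g_{21}+g_{20})\qquad\text{and}\qquad g(d_+)g(d_-)\le g_{20}(g_{10}+g_{21}).
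\]
We must show that the product of the two nonnegative kernels, with the factor $g(d_+)g(d_-)$ inserted, has norm $\lesssim h^{-1}$. There are four cases.

\emph{1. $Y$ is an emission.} The term $g_{10}g_{21}$ gives $Y_gY'_g$. For the term $g_{10}g_{20}$, let $\psi\ge0$ and split according to $hE_2\in[n,n+1)$, where $g_{20}\lesssim g(n/h-E_0)$. We integrate over the momentum of the boson emitted by $Y$, using Lemma~\ref{density}(a). The squared norm of the image of $\psi$ is then
\[
\lesssim h^{-1}\sum_{n\in\mathbb Z}\|Y'_g\,g(n/h-E_0)\psi\|^2\lesssim h^{-2}\|\psi\|^2 .
\]
Taking adjoints covers the case in which $Y'$ is an absorption. In the remaining cases $Y'$ is an emission and $Y$ an absorption.

\emph{2. Different particles and different slots.} The vertices commute, and exchanging them does not change $d_\pm$. This is case 1.

\emph{3. The same particle and different slots.} Fix the total momentum $\xi$. Let $k$ be the absorbed and $k'$ the emitted momentum. Then
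\[
E_0=E(\xi-k)+\omega(k),\quad E_1=E(\xi-k-k')+\omega(k)+\omega(k'),\quad E_2=E(\xi-k')+\omega(k').
\]
By Schwarz's inequality, a kernel $K_1K_2$ has squared norm at most $\sup_{k'}\int K_1^2dk\cdot\sup_k\int K_2^2dk'$. We apply this to $(K_1,K_2)=(\eta(k)g_{20},\eta(k')g_{10})$ and to $(\eta(k)g_{21},\eta(k')g_{20})$. All four integrals are of the form \eqref{gbound}.

\emph{4. Different particles and the same slot.} The momenta change from $(\xi_1,\xi_2)$ to $(\xi_1+k,\xi_2-k)$, with kernel at most $\eta(k)^2g_{20}(g_{10}+g_{21})$. All three energy differences are admissible functions of $k$, whether the initial or the final momenta are fixed. Schur's test, Schwarz's inequality and \eqref{gbound} give the claim.

Finally, $B^*(\tau)B(\tau')$ is a function of $\xi$ and commutes with $f$. So the second expression in \eqref{V2} vanishes. Moreover $(B^*B)_{st}=\int dk\,\eta^2\ell(\lambda)$, where
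\[
\ell(\lambda)=\int_0^h(h-\tau)e^{-i\lambda\tau}d\tau=\frac h{i\lambda}+\frac{1-e^{-i\lambda h}}{\lambda^2}.
\]
We have $|\ell(\lambda)+ih\operatorname{Re}(\lambda+i)^{-1}|\lesssim\min\{h(1+|\lambda|)^{-1},\lambda^{-2}\}$. By Lemma~\ref{density}(a) and (c), the first expression in \eqref{V2} is $\lesssim h(1+|\log h|)\lesssim h^{2\mu}$.
\end{proof}

\begin{remark}\label{insertion}
For a path $\zeta$ in $\fk$ put $B[\zeta](t)=B(t)^*\zeta_t+\zeta_t^*B(t)$, where $\zeta_t$ stands for the map $\psi\mapsto\zeta_t\otimes\psi$. Any vertex in \eqref{V1} may be replaced by $B[\zeta]$, or by $B[\zeta]^\flat$ if it is marked, at the price of a factor $C\|\zeta\|_\BV$. For constant $\zeta$ this follows by taking matrix elements in a slot that the other vertex does not use. In general we write $\zeta_\tau=\zeta_s+\int_s^\tau\dot\zeta_r\,dr$. The resulting time integrals extend over a smaller interval, or over a smaller triangle and a rectangle, and \eqref{V1} applies to each piece.
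\end{remark}

\subsection{Particles in the classical field}

Let $A\ge1$, $T\le A^{-2}$ and $\|\zeta\|_\BV\lesssim A$. Let $i\dot v=B[\zeta]v$ with $v_0=1$. Then $u_t=e^{-itE}v_t$ is the propagator of $E+\Phi[e^{-it\omega}\zeta_t]$. Put
\[
\tilde B(t)=v_t^*B(t)v_t,\quad\tilde\Sigma(t)=v_t^*\Sigma v_t,\quad f_t=v_t^*fv_t,\quad G(t)=\tilde B(t)-\langle\vp_0,\tilde B(t)\vp_0\rangle_\fh .
\]
The subtracted term is a vector in $\fk$, regarded as a map from $\fh$ to $\fk\otimes\fh$. From now on a mark means the commutator with $f_t$.

\begin{lemma}\label{furry}
The bounds \eqref{V1}, \eqref{V2} and Remark~\ref{insertion} remain true if each occurrence of $B$ is replaced by $\tilde B$ or $G$, and $\Sigma$ by $\tilde\Sigma$. In \eqref{V1}, the derivative $\dot f$ may be used as a marked vertex of size $Ah^{(1-\varrho)/2}$. Moreover, for every path $\zeta'$,
\begin{gather}
\|v_t-1\|\lesssim At^{1/2},\qquad\|\tilde B_{0t}-B_{0t}\|\lesssim At,\label{smalltime}\\
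\|f_t-f\|\lesssim A,\qquad\big\|[f_t,\tilde B[\zeta']_{0t}]\big\|\lesssim A\|\zeta'\|_\BV .\label{fcomm}
\end{gather}
\end{lemma}

\begin{proof}
We work in situation (I), where now $w\le1$. By Remark~\ref{insertion}, Lemma~\ref{rough} applies to $V=v\otimes v$, with $Z'=0$ and any vertex $Y$. Let $\Theta_t(Q)=V_t^*QV_t$. We obtain
\[
Y^\Theta_{st}=\Theta_sY_{st}+O(yw),\qquad\|(\Theta_t-\Theta_s)Q\|\lesssim w\|Q\| .
\]
The same estimates for one particle give \eqref{smalltime}. The right side of \eqref{pairs} is now bounded by $Cw$ times the bound on the free double integral in \eqref{V1} or \eqref{V2}. In each case the power of $h$ exceeds one, so Lemma~\ref{sewing} gives the estimates for $\tilde B$.

The term subtracted in $G$ is the expectation in $\vp_0$ of a vertex of an additional particle. A product that contains such a term is thus a partial expectation of a product of two vertices with different particles, and is bounded by \eqref{V1}. This gives the estimates for $G$. Remark~\ref{insertion} used only \eqref{V1}, so it carries over as well.

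Finally, $\dot f=-i\tilde B[\zeta]^\flat$, which gives the claims on $\dot f$ and $f_t-f$. For $Y=\tilde B[\zeta']$ we have
\[
[f_t,Y_{0t}]=Y^\flat_{0t}+(\dot fY)_{0t}+(Y\dot f)_{0t}-Y_{0t}(f_t-f),
\]
and each term has already been estimated.
\end{proof}

\section{Estimates on the fluctuations}

Let $(\vp_t,\alpha_t)$ solve the corrected system, and let $A=1+\|\alpha_0\|$ and $T\le c_0A^{-2}$. We apply Lemma~\ref{furry} with $\zeta=\tilde\alpha$ and work in situation (II). Write $p=\proj{\vp_0}$ and $q=1-p$, so that $pG(t)p=0$. Let $z=\eps a(\cdot)$, regarded as an operator from $\cH$ to $\fk\otimes\cH$. Then $z=O(b)$. For $S\subset\{1,\dots,N\}$ define $U_S$ by
\begin{equation}
i\dot U_S=\sum_{j\in S}\big(F_j(t)+\eps^2\tilde\Sigma_j(t)\big)U_S,\qquad U_S(0)=1,\qquad F_j=G_j^*z+z^*G_j .
\end{equation}
The generator is at most linear in $a$ and $a^*$, with bounded coefficients. Its Dyson series therefore converges on vectors with finitely many bosons and defines a unitary propagator. Gr\"onwall's lemma gives the qualitative bound
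\begin{equation}\label{qualitative}
\|\cM^rU_S(t)U_S(s)^*\cM^{-r}\|\le e^{C(r,N,\Lambda)|t-s|}.
\end{equation}
Up to a phase,
\begin{equation}\label{frame}
\Psi_{N,t}=W(\sqrt N\alpha_t)\,e^{-itH_f}\,u_t^{\otimes N}\,U_{\{1,\dots,N\}}(t)\Psi,\qquad\Psi:=W^*(\sqrt N\alpha_0)\Psi_{N,0}.
\end{equation}
To see this, differentiate in the interaction picture of $\sum_jE(\xi_j)+H_f$. The path $\tilde\alpha$ is $C^1$, with $i\partial_t\tilde\alpha_t=\langle\vp_0,\tilde B(t)\vp_0\rangle_\fh$. The Weyl shift produces the classical potential contained in $u_t$. The derivative of the Weyl operator produces the subtraction in $G$. The remaining term comes from $\xi^2+\eps^2c_\Lambda=E+\eps^2\Sigma$. Under \eqref{frame}, the operator $\cM_t$ corresponds to $\cM$.

For $j\notin S$ we use the notation
\begin{equation}\label{cavity}
\Theta_t(Q)=U_S(t)^*QU_S(t),\qquad Z=F_j^\Theta,\qquad V_t=U_S(t)^*U_{S\cup\{j\}}(t).
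\end{equation}
Then $i\dot V=(Z+\eps^2\tilde\Sigma_j)V$, and $\Theta_t$ fixes all operators that act only on particle $j$ and on slots.

\subsection{The number of excitations}

\begin{lemma}\label{average}
Let $Q_l$ act on particle $l$, on at most one other particle and possibly on a slot. If $p_lQ_lp_l=0$ and $\|Q_l\|\le1$, then $N^{-1}\sum_{l\in S}Q_l=O(b)$.
\end{lemma}

\begin{proof}
Write $Q_l=q_lQ_l+p_lQ_lq_l$. By Schwarz's inequality, the matrix element of the average between $\psi'$ and $\psi$ is at most $\|\hat b\psi'\|\|\psi\|+\|\psi'\|\|\hat b\psi\|$. Since $Q_l$ changes $\cM$ by at most two, only blocks with $|n-n'|\le1$ occur.
\end{proof}

\begin{lemma}\label{moments}
There is $T_0>0$, depending only on $m_b$, $\varrho$ and $\kappa$, such that $U_S(t)=O(1)$ for all $S$ if $T\le T_0$. Moreover, for all $j\notin S$,
\begin{equation}\label{expansion}
\begin{gathered}
Z_{st}=\Theta_sF_{j,st}+O(hb)=O(h^{1/2}b),\\
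V_t-V_s=O(w),\qquad V_t-V_s=-iZ_{st}V_s+O(w^2).
\end{gathered}
\end{equation}
Lemma~\ref{rough}(b) applies to $Y=\dot f_j$ with $y=Ah^{(1-\varrho)/2}$, and to $Y=Z^\flat$ with $y=h^{(1-\varrho)/2}b$.
\end{lemma}

\begin{proof}
\emph{Step 1: adding the particles one at a time.} Assume first that all $U_S(t)$ are $O(1)$ with some constant $C_1$. The constants in this step may depend on $C_1$. We show by induction on $|S|$ that, for all $l\in S$ and $V^l=U_{S\setminus\{l\}}^*U_S$,
\begin{equation}\label{induction}
V^l_t-V^l_s=O(w),\qquad G^\Theta_{l,st}-\Theta_sG_{l,st}=O(h^{1/2}w),
\end{equation}
with a constant $K$ to be chosen. We require $KT^\mu\le1$, so that $Kw\le2b$. There is nothing to prove for $S=\emptyset$. Assume \eqref{induction} for $S$, and let $j\notin S$. The implicit constants below do not depend on $K$.

Put $\bar G=N^{-1}\sum_{l\in S}G_l$. The commutation relations give $\partial_t\Theta_tz=-i\Theta_t\bar G(t)$. By \eqref{induction} and Lemma~\ref{average},
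\begin{equation}\label{zinc}
\Theta_tz-\Theta_sz=-i\Theta_s\bar G_{st}+O(Kh^{1/2}w)=O(h^{1/2}b).
\end{equation}
Let $Y$ be $G_j^*$ or $G_j^{*\flat}$, of size $y$, and consider
\[
I_{st}=\int_s^tY(\tau)\Theta_\tau z\,d\tau-\Theta_s\big(Y_{st}z-i(Y\bar G)_{st}\big).
\]
Its defect is
\[
\delta I=Y_{mt}\big(\Theta_mz-\Theta_sz+i\Theta_s\bar G_{sm}\big)-i(\Theta_m-\Theta_s)(Y\bar G)_{mt}.
\]
The operator $(YG_l)_{mt}$ acts only on the particles $j$ and $l$ and has norm $\lesssim yh^{1/2}$. On such an operator, $\Theta_t$ is conjugation by $V^l_t$. Hence $\delta I=O(Kyh^{1/2}w)$. Since $\mu>\varrho/2$, Lemma~\ref{sewing} gives the same bound for $I_{st}$. Also $(Y\bar G)_{st}=O(yh^{1/2}b)$ by Lemma~\ref{average}. Therefore
\begin{equation}\label{first}
\int_s^tY(\tau)\Theta_\tau z\,d\tau=\Theta_s(Y_{st}z)+O(yh^{1/2}b).
\end{equation}

Now let $Y$ be one of $F_j$, $G_j$, $F_j^\flat$, $\dot f_j$. We assign to these the sizes
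\[
y=h^{1/2}b,\qquad h^{1/2},\qquad h^{(1-\varrho)/2}b,\qquad Ah^{(1-\varrho)/2},
\]
respectively. In all four cases $Y_{st}=O(y)$ and $Y^\Theta_{st}=\Theta_sY_{st}+O(yh^{1/2})$. This follows from \eqref{first} and its adjoint for $F_j$ and $F_j^\flat$, and it is trivial for the other two. Put
\[
\mathbb Y_{st}=(F_jF_j)_{st}+i\eps^2\tilde\Sigma_{j,st}\quad\text{if }Y=F_j,\qquad\mathbb Y_{st}=(F_jY)_{st}+(YF_j)_{st}\quad\text{otherwise}.
\]
After normal ordering, $\mathbb Y$ consists of two kinds of terms. There are monomials in $z,z^*$, of degree two for $F_j,F_j^\flat$ and of degree one for $G_j,\dot f_j$. Their coefficients are double integrals of vertices of particle $j$ with different slots, and are bounded by \eqref{V1}. For $F_j$ and $F_j^\flat$ there is in addition $\eps^2$ times the corresponding expression in \eqref{V2}. Consequently $\mathbb Y_{st}=O(w^2)$ if $Y=F_j$, and $\mathbb Y_{st}=O(yw)$ otherwise.

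The coefficients and the loop terms are fixed by $\Theta$. So \eqref{zinc} gives $(\Theta_m-\Theta_s)\mathbb Y_{mt}=O(yhb)$, and the whole right side of \eqref{pairs} is $O(yhb)$. By Lemma~\ref{sewing}, the double integrals formed from $Z$ and $Y^\Theta$ obey the same bounds as $\mathbb Y$.

We have verified the assumptions of Lemma~\ref{rough}. It yields \eqref{expansion}, the last assertion of the lemma, and
\begin{equation}\label{Gint}
\int_s^tV_\tau^*G_j(\tau)V_\tau\,d\tau=V_s^*G_{j,st}V_s+O\big(h^{1/2}(w+w^2)\big).
\end{equation}
The term $w^2$ can be omitted. On a block with $w>1$, divide $[s,t]$ into $L=\lceil w^2\rceil$ equal intervals. On each of them the value of $w$ is at most $2$. By \eqref{Gint}, that block of the integral is $\lesssim L(h/L)^{1/2}\theta(n-n')\lesssim h^{1/2}w\,\theta(n-n')$.

This proves \eqref{induction} for the set $S\cup\{j\}$ and $l=j$, with a constant that does not depend on $K$. We take that constant as $K$. Since $S$ and $j$ were arbitrary, the induction closes.

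\emph{Step 2: removing the assumption.} Let $C(\tau)$ be the best constant in $U_S(t)U_S(s)^*=O(1)$, over all $S$ and $|t-s|\le\tau$. By \eqref{qualitative}, $C(\tau)\le2^{\kappa+4}$ for sufficiently small $\tau$. By \eqref{algebra}, $C(2\tau)\le C_\kappa C(\tau)^2$. It therefore suffices to find $C_0\ge2^{\kappa+4}$ such that $C(\tau)\le C_1:=C_\kappa C_0^2$ implies $C(\tau)\le C_0$.

Assume $C(\tau)\le C_1$, and let $U=U_S(t)U_S(s)^*$ with $|t-s|\le\tau$. Step 1 applies with any initial time, since it used only Lemma~\ref{furry} and $pGp=0$. Consider the column operator
\[
\mathcal C=(\eps,\ z,\ \eps q_1,\dots,\eps q_N),\qquad\mathcal C^*\mathcal C=\cM/N .
\]
By \eqref{zinc}, $[z,U]=O(T^{1/2}b)$. The projection $q_l$ commutes with the propagator in which particle $l$ is omitted, so $[q_l,U]=O(T^\mu b)$ by \eqref{induction}. Thus $[\mathcal C,U]=O(T^\mu b)$, with a constant depending on $C_1$. For $t<s$ we have used $[\mathcal C,U]=-U[\mathcal C,U^*]U$.

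The components of $\mathcal C$ lower $\cM$ by zero or one. Hence $b_n\|P_n\psi\|\le\|(P_{n-1}+P_n)\mathcal C\psi\|$ for $n\ge1$. Inserting $\mathcal CU=U\mathcal C+[\mathcal C,U]$, we obtain for $n>n'$
\[
\|P_nUP_{n'}\|\le\big(C'2^{n'-n}C(\tau)+C''T^\mu\big)\theta(n-n').
\]
Here $C'$ depends only on $\kappa$, while $C''$ depends on $C_1$. The case $n<n'$ follows by taking adjoints. Choose $d$ with $C'2^{-d}\le1/2$, then $C_0=\max\{2^{\kappa+4},1/\theta(d)\}$, and finally $T_0$ with $(K+C'')T_0^\mu\le1$. Using $\|U\|=1$ for $|n-n'|\le d$, we find $C(\tau)\le\max\{C_0,C(\tau)/2+1\}$. Hence $C(\tau)\le C_0$.
\end{proof}

\subsection{Estimate on $D$}

Let $D_*=D(0)+N^{-1}$. Then $\|\hat b\Psi\|^2=\beta(0)+N^{-1}\le D_*$, and $\|q_j\Psi\|^2\le D_*$ by symmetry. Write $\langle Q\rangle_j$ for the partial expectation of $Q$ in the state $\vp_0$ of particle $j$, tensored with the identity on that particle. We shall use
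\begin{equation}\label{replace}
\big|\langle\Psi,(Q-\langle Q\rangle_j)\Psi\rangle\big|\lesssim D_*\qquad\text{if }Q=O(b).
\end{equation}
Indeed, $\langle Q\rangle_j^*\langle Q\rangle_j\le\langle Q^*Q\rangle_j\lesssim\hat b^2$, and the same holds for $Q^*$. Since $p_j(Q-\langle Q\rangle_j)p_j=0$, the left side of \eqref{replace} is $\lesssim\|q_j\Psi\|\|\hat b\Psi\|$.

\begin{lemma}\label{mean}
Let $\zeta^S_t=\langle\Psi,U_S(t)^*zU_S(t)\Psi\rangle\in\fk$. If $T_0$ is small enough, then $\|\zeta^S\|_\BV\lesssim D_*$ for all $S$, and $D(t)\lesssim D_*$ for $t\le T$.
\end{lemma}

\begin{proof}
Let $M=\max_S\|\zeta^S\|_\BV$, which is finite. For $j\notin S$ let $\gamma_t$ be the reduced density matrix of particle $j$ in $V_t\Psi$, or equivalently in $U_{S\cup\{j\}}(t)\Psi$. If $Q$ acts on particle $j$ and $\|Q\|\le1$, then \eqref{expansion} and $V_s-1=O(b)$ give
\begin{equation}\label{Qinc}
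V_t^*QV_t-V_s^*QV_s=i[Z_{st},Q]+O(h^{1/2}b^2).
\end{equation}
By \eqref{schur} and \eqref{replace},
\[
\Tr Q(\gamma_t-\gamma_s)=i\big\langle\vp_0,[\tilde B[\zeta^S]_{st},Q]\vp_0\big\rangle+O(h^{1/2}D_*).
\]
Lemma~\ref{furry} therefore implies
\begin{equation}\label{holder}
\Tr|\gamma_t-\gamma_s|\lesssim h^{1/2}(M+D_*).
\end{equation}

Next we need a space-time estimate. Let $\mathcal K$ be a Hilbert space and $\psi_t\in\fh\otimes\mathcal K$ a $\mu$-H\"older continuous path. Then
\begin{equation}\label{transfer}
\|u_t\psi_t\|_{L^2([0,T],L^3(\R^3,\mathcal K))}\lesssim T^{1/4}\|\psi\|_{C^\mu}.
\end{equation}
For a constant $\psi$ and an interval of length $h$, the bound $Ch^{1/4}\|\psi\|$ follows from \eqref{local} and the inequalities of Minkowski and H\"older. In general we approximate $\psi$ by dyadic step functions. The difference of two successive approximations contributes $\lesssim2^{l/2}(2^{-l}T)^{1/4+\mu}\|\psi\|_{C^\mu}$. This is summable in $l$ because $\mu>1/4$.

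We apply \eqref{transfer} to $\psi_t=q_jV_t\Psi$ and to $\chi_t=q\gamma_t\vp_0$. By \eqref{expansion} and \eqref{holder}, $\|\psi\|^2_{C^\mu}\lesssim D_*$ and $\|\chi\|_{C^\mu}\lesssim M+D_*$. Since $pGp=0$, the estimate \eqref{embedding} gives
\[
\|\Tr_\fh G(t)\gamma_t\|_\fk\lesssim\|\vp_t\|_3\|u_t\chi_t\|_3+\|u_t\psi_t\|_3^2+\|\vp_t\|_3^2\|\psi_t\|^2 .
\]
The integral of the right side over $[0,T]$ is $\lesssim T^{1/2}(M+D_*)$. For any set $S'$, the derivative $i\dot\zeta^{S'}$ is $N^{-1}$ times a sum of at most $N$ terms $\Tr_\fh G(t)\gamma_t$ of this kind. Hence $M\le D_*+CT^{1/2}(M+D_*)$, and $M\lesssim D_*$ for small $T_0$.

By \eqref{frame}, this bounds the second term of $D(t)$, and \eqref{holder} bounds the first. The third is bounded by Lemma~\ref{moments} and \eqref{schur}.
\end{proof}

\subsection{Control of Sobolev norms}

\begin{lemma}\label{sob}
Let $\vp_0\in H^\varrho$ and $D_\varrho(t)=\Tr|f(\gamma^{(1,0)}_{N,t}-\proj{\vp_t})f|$. For $t\le T$,
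\[
D_\varrho(t)\le C(A,\|f\vp_0\|)\,D_{**},\qquad D_{**}:=D_\varrho(0)+D_*+\|\hat b^3\Psi\|^2 .
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $A$ and $\|f\vp_0\|$. Take $j=1$ and $S=\{2,\dots,N\}$, and let all one-particle operators act on the first particle. Since $f_t$ commutes with $\tilde\Sigma(t)$,
\[
\partial_t(V_t^*f_tV_t)=V_t^*(\dot f_t-iZ^\flat(t))V_t .
\]
To justify this one may first replace $f$ by $\min\{f,L\}$, whose commutators satisfy the same bounds, and then let $L\to\infty$. We apply Lemma~\ref{rough}(b) to both terms. The contributions that are linear in $Z$ add up to $i[Z_{0t},f_t]$, and we get
\[
\Gamma:=V_t^*f_tV_t-f_t=i[Z_{0t},f_t]+O(b^2+b^3),\qquad[Z_{0t},f_t]=O(b).
\]

With $\gamma_t$ as above, $D_\varrho(t)=\Tr|f_t(\gamma_t-p)f_t|$. Let $Q$ be self-adjoint with $\|Q\|\le1$, and put $Q'=V_t^*QV_t-Q$. Then $\|Q'\|\le2$ and $Q'=O(b)$, and $Q'=i[Z_{0t},Q]+O(b^2)$ by \eqref{Qinc}. We have
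\[
\Tr Qf_t\gamma_tf_t=\big\langle(f_t+\Gamma)\Psi,(Q+Q')(f_t+\Gamma)\Psi\big\rangle .
\]
The vectors $\Gamma\Psi$, $Q'f_tp\Psi$ and $f_tq\Psi$ have squared norms $\lesssim D_{**}$. For the last one this follows from \eqref{fcomm} and $\|fq\Psi\|^2=\Tr fq(\gamma_0-p)qf\lesssim D_\varrho(0)$. Up to $O(D_{**})$, the expression above therefore equals
\[
\Tr Qf_t\gamma_0f_t+\big\langle f_tp\Psi,i[Z_{0t},Q]f_tp\Psi\big\rangle+2\operatorname{Re}\big\langle f_tp\Psi,iQ[Z_{0t},f_t]\Psi\big\rangle .
\]
The first term is $\Tr Qf_tpf_t+O(D_\varrho(0))$. The other two are expectations of operators that are $O(b)$. By \eqref{replace}, we may replace $\Psi$ in them by $\vp_0$ and $Z_{0t}$ by $\tilde B[\zeta^S]_{0t}$, with an error $O(D_*)$. Lemmas~\ref{furry} and \ref{mean} bound the result by $C\|\zeta^S\|_\BV\lesssim D_*$.
\end{proof}

\section{Initial states of product form}

The lower bounds come from the emission of the first boson.

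\begin{lemma}\label{lower}
Let the initial state be \eqref{product}, and define $\beta^a$ with the corrected solution. There are $c,C,t_0>0$, independent of $N$ and $\Lambda$, such that for $0<t\le t_0$ and $1/t\le\Lambda<\infty$
\begin{equation}\label{depletion}
\beta^a(t)\ge ct/N .
\end{equation}
If $\vp_0\in H^1$ and $\ell_t=\min\{|\xi|,t^{-2\mu}\}$, then also
\begin{equation}\label{kinetic}
\big(\Tr\ell_t^2\gamma^{(1,0)}_{N,t}\big)^{1/2}\ge c\,\eps|\log t|^{1/2}-C .
\end{equation}
\end{lemma}

\begin{proof}
Here the constants may depend on the data. Take $j=1$ and $S=\{2,\dots,N\}$. We have $\Psi=\vp_0^{\otimes N}\otimes\Omega$ and $\hat b\Psi=\eps\Psi$. By \eqref{expansion} and \eqref{smalltime}, with errors in norm,
\begin{equation}\label{oneboson}
V_t\Psi=\Psi-i\eps\,\chi_t\otimes\vp_0^{\otimes(N-1)}+O(\eps t^{2\mu}),\qquad\chi_t=G_{0t}\vp_0=qB_{0t}\vp_0+O(t).
\end{equation}
Here $\chi_t$ is a state of the first particle and one boson. For any bounded function $\ell$ of $\xi$,
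\begin{equation}\label{explicit}
\|\ell B_{0t}\vp_0\|^2=\int d\xi\,|\hat\vp_0(\xi)|^2\int dk\,\eta(k)^2|\ell(\xi-k)|^2\,\frac{4\sin^2(\lambda t/2)}{\lambda^2}.
\end{equation}
We restrict $\xi$ to a fixed ball that carries half of $|\hat\vp_0|^2$. The region $|k|\le t^{-1/2}$ then gives $\|B_{0t}\vp_0\|^2\gtrsim t$ for small $t$. On the other hand, by \eqref{bilinear},
\[
\|pB_{0t}\vp_0\|\lesssim t^{1/2}\|e^{-i\tau E}\vp_0\|^2_{L^4([0,t],L^3)}=o(t^{1/2}).
\]
This is uniform in $N$ and $\Lambda$, as one sees from \eqref{strichartz} by approximating $\vp_0$ by $H^1$ functions. Since $\beta^a(t)=\|q_1V_t\Psi\|^2$ and $2\mu>1/2$, we obtain \eqref{depletion}.

The left side of \eqref{kinetic} equals $\|\ell_tv_tV_t\Psi\|$. We project onto the one-boson sector and use \eqref{oneboson}. Since $v_t\chi_t=qB_{0t}\vp_0+O(t)$ and $\|\ell_tp\|\le\|\vp_0\|_{H^1}$, this gives the lower bound $\eps\|\ell_tB_{0t}\vp_0\|-C$. In \eqref{explicit} we now keep the region $t^{-1}\le\lambda\le t^{-4\mu}/4$. There $\ell_t(\xi-k)$, $\lambda^{1/2}$ and $\partial_{|k|}\lambda$ are all comparable to $|k|$. As $4\mu>1$,
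\[
\|\ell_tB_{0t}\vp_0\|^2\gtrsim\int_{1/t}^{t^{-4\mu}/4}\sin^2(\lambda t/2)\,\frac{d\lambda}\lambda\gtrsim|\log t| .\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{corrected}}\label{final}

We divide time into steps. A step that begins at $s$ has length $c(1+\|\alpha_s\|)^{-2}$, where $c=\min\{c_0,T_0\}$. By \eqref{local}, the quantity $1+\|\alpha_t\|$ changes by a bounded factor during a step. The number of steps needed to reach time $t$ is therefore $\lesssim R(t)$.

\begin{proof}[Proof of Theorem~\ref{corrected}]
Let $\Lambda<\infty$. By \eqref{frame}, \eqref{schur} and Lemma~\ref{moments} with $\kappa\ge n$, the $n$-th moment of $\cM_t$ grows by a bounded factor in each step. By Lemma~\ref{mean}, the same is true of $D+N^{-1}$. This proves the first two bounds. For the product state they show that $D(t)$ and the third moment of $\cM_t/N$ are $O(N^{-1})$ on bounded time intervals. By \eqref{fcomm}, $\|f\vp_t\|$ stays bounded there. Iterating Lemma~\ref{sob} gives \eqref{sobolev}.

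As $\Lambda\to\infty$ with $N$ fixed, $\Psi_{N,t}$, $\vp_t$ and $\alpha_t$ converge in norm, and $R(t)$ converges. Hence $\gamma^{(1,0)}_{N,t}$ converges in trace norm and $W^*(\sqrt N\alpha_t)\Psi_{N,t}$ converges in norm. The moments, $\beta^b$ and $D_\varrho$ are lower semicontinuous under this convergence. The vectors $a(\cdot)\Psi_{N,t}$ are bounded and thus converge weakly, so the second term of $D$ is lower semicontinuous as well. All bounds therefore hold for $\Lambda=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) We define the steps by the Schr\"odinger-Klein-Gordon solution. In a step that begins at $s$, we apply Theorem~\ref{corrected} to the corrected solution with data $(\vp_s,\alpha_s)$. As just shown, the constants for a single step depend only on $m_b$. By \eqref{compare}, the two solutions differ by $\lesssim r_N(\vp_s)\le2$ during the step. The triangle inequality gives
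\[
D(t)\lesssim D(s)+r_N(\vp_s),\qquad\beta(t)\lesssim\beta(s)+N^{-1}+r_N(\vp_s)^2 .
\]
Also by \eqref{compare}, the quantity $e(t)=r_N(\vp_t)+(1+\|\alpha_t\|)/N$ satisfies $e(t)\lesssim e(s)$. So $D+e$ and $\beta+N^{-1}+e^2$ grow by a bounded factor in each step. Together with \eqref{field} and $1+\|\alpha_t\|\le e^{CR(t)}$, this proves (i).

(ii) We may assume that $T$ is small. Let $\nu=1/N$, let $\vp^\nu$ be the corrected solution, and let $d_N$ be the supremum in question. Constants $C'$ may depend on $T$ and the data, while $C$ depends only on $m_b$.

We first show that $d_N\ge1/(C'N)$. The bound \eqref{depletion} passes to $\Lambda=\infty$. With $\gamma=\gamma^{(1,0)}_{N,T}$, it gives, together with Theorem~\ref{corrected},
\[
1-\Tr\gamma^2=2\big(1-\langle\vp_T^\nu,\gamma\vp_T^\nu\rangle\big)-\Tr\big(\gamma-\proj{\vp^\nu_T}\big)^2\ge2cT/N-C'/N^2 .
\]
The left side is at most $2d_N$, which proves the claim for large $N$.

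Next, Theorem~\ref{corrected} provides phases $\vartheta_t$ with $\|\vp_t^\nu-e^{i\vartheta_t}\vp_t\|\le d_N+C'/N$. By \eqref{leading},
\[
\|(e^{-it\nu\sigma_\infty}-e^{i\vartheta_t})\vp_0\|\le d:=d_N+C'/N+CTK_\nu .
\]
Restricting to a fixed ball in Fourier space that carries half of $|\hat\vp_0|^2$ shows $|e^{i\vartheta_t}-1|\le2d+C'/N$. Hence $\|(e^{-it\nu\sigma_\infty}-1)\vp_0\|\le3d+C'/N$. We square this and average over $t$, using $T^{-1}\int_0^T|e^{-itx}-1|^2dt\gtrsim\min\{1,Tx\}^2$ for $x\ge0$. The result is
\[
K_\nu\le Cd_N+C'/N+CTK_\nu .
\]
For small $T$ the last term can be absorbed, so $K_\nu\le C'd_N$. Since $K_\nu\gtrsim Tr_N(\vp_0)$, (ii) follows.

(iii) We may assume $\varrho'<1$ and, by lower semicontinuity, $\Lambda<\infty$. By Theorem~\ref{corrected} it suffices to prove $\|\vp^\nu_t-\vp^0_t\|_{H^\varrho}\le C_T\nu$. Iterating Lemma~\ref{classical} gives $\|\tilde\alpha^\nu-\tilde\alpha^0\|_\BV\le C_T\nu$ on $[0,T]$.

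Let $u^\nu_t[\zeta]$ be the propagator of $\xi^2+\nu\sigma_\Lambda+\Phi[e^{-it\omega}\zeta_t]$, for $\zeta$ in a bounded set of $\BV$. We apply \eqref{fcomm} on short intervals, with $\varrho$ and with $\varrho'$. It shows that these propagators are uniformly bounded on $H^\varrho$ and on $H^{\varrho'}$. The derivative of $u_t^\nu[\zeta]$ in the direction $\zeta'$ is $-iu^\nu_t[\zeta]\tilde B[\zeta']_{0t}$. So \eqref{fcomm} also shows that $u_t^\nu[\zeta]$ is Lipschitz continuous in $\zeta$ as an operator on $H^\varrho$. Therefore
\[
\|(u_t^\nu[\tilde\alpha^\nu]-u_t^\nu[\tilde\alpha^0])\vp_0\|_{H^\varrho}\le C_T\nu .
\]
Since $\sigma_\Lambda:H^{\varrho'}\to H^\varrho$ is bounded uniformly in $\Lambda$, Duhamel's formula gives the same bound for $(u_t^\nu[\tilde\alpha^0]-u_t^0[\tilde\alpha^0])\vp_0$.

(iv) The operator $\ell_t$ is bounded, so \eqref{kinetic} passes to $\Lambda=\infty$. The claim follows from $\ell_t^2\le-\Delta$.
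\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AF} Z.~Ammari and M.~Falconi, Bohr's correspondence principle for the renormalized Nelson model, \emph{SIAM J. Math. Anal.} 49 (2017), 5031--5095.

\bibitem{CM} E.~C\'ardenas and D.~Mitrouskas, Radiative corrections to the dynamics of a tracer particle coupled to a Bose scalar field, arXiv:2405.05251.

\bibitem{CHT} J.~Colliander, J.~Holmer and N.~Tzirakis, Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems, \emph{Trans. Amer. Math. Soc.} 360 (2008), 4619--4638.

\bibitem{Davie} A.~M.~Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008), abm009.

\bibitem{ES} L.~Erd\H{o}s and B.~Schlein, Quantum dynamics with mean field interactions: a new approach, \emph{J. Stat. Phys.} 134 (2009), 859--870.

\bibitem{Falconi} M.~Falconi, Classical limit of the Nelson model with cutoff, \emph{J. Math. Phys.} 54 (2013), 012303.

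\bibitem{FLLM} M.~Falconi, J.~Lampart, N.~Leopold and D.~Mitrouskas, Renormalized Bogoliubov theory for the Nelson model, \emph{Ann. Inst. H. Poincar\'e C} 43 (2026), 927--1001; arXiv:2305.06722.

\bibitem{FLMP} M.~Falconi, N.~Leopold, D.~Mitrouskas and S.~Petrat, Bogoliubov dynamics and higher-order corrections for the regularized Nelson model, \emph{Rev. Math. Phys.} 35 (2023), 2350006; arXiv:2110.00458.

\bibitem{FdlP} D.~Feyel and A.~de La Pradelle, Curvilinear integrals along enriched paths, \emph{Electron. J. Probab.} 11 (2006), 860--892.

\bibitem{Gub} M.~Gubinelli, Controlling rough paths, \emph{J. Funct. Anal.} 216 (2004), 86--140.

\bibitem{GubKdV} M.~Gubinelli, Rough solutions for the periodic Korteweg-de Vries equation, \emph{Commun. Pure Appl. Anal.} 11 (2012), 709--733.

\bibitem{Jaffard} S.~Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, \emph{Ann. Inst. H. Poincar\'e C} 7 (1990), 461--476.

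\bibitem{LMS} N.~Leopold, D.~Mitrouskas and R.~Seiringer, Derivation of the Landau-Pekar equations in a many-body mean-field limit, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 383--417.

\bibitem{LP} N.~Leopold and P.~Pickl, Mean-field limits of particles in interaction with quantized radiation fields, arXiv:1806.10843.

\bibitem{Lyons} T.~Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoamericana} 14 (1998), 215--310.

\bibitem{MM} O.~Matte and J.~S.~M{\o}ller, Feynman-Kac formulas for the ultra-violet renormalized Nelson model, \emph{Ast\'erisque} 404 (2018); arXiv:1701.02600.

\bibitem{Nelson} E.~Nelson, Interaction of nonrelativistic particles with a quantized scalar field, \emph{J. Math. Phys.} 5 (1964), 1190--1197.

\bibitem{Pickl} P.~Pickl, A simple derivation of mean field limits for quantum systems, \emph{Lett. Math. Phys.} 97 (2011), 151--164.

\bibitem{RS} I.~Rodnianski and B.~Schlein, Quantum fluctuations and rate of convergence towards mean field dynamics, \emph{Comm. Math. Phys.} 291 (2009), 31--61.

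\bibitem{Tao} T.~Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series 106, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
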